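\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cR}{\mathcal R}
\newcommand{\GL}{{\rm GL}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\pol}{{\rm pol}}
\newcommand{\ex}{\mathbf e}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Hecke algebras at roots of unity]{Hecke algebras at roots of unity, extremal weights and the dimensions of simple modules.}
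\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dimensions of the simple modules $D^{\lambda+(k^N)}$, $k\geq0$, of the Hecke algebras of type $A$ at a root of unity, where $\lambda$ has at most $N$ rows. The field is arbitrary, so the symmetric groups in characteristic $p$ are included. For $N=2$ over $\C$, the generating function of these dimensions was found by Iohara, Lehrer and Zhang. We prove, for every $N$, every $\lambda$ and every field, that the dimensions are asymptotic to $Ck^{-\gamma}B^k$ with $C>0$, and we determine $B$ and $\gamma$ by a combinatorial rule. We also classify the cells of tilting modules for quantum and modular $\GL_N$, and give an exact formula for the generating function at certain weights of each relevant cell. For $N=2$ we obtain a product formula for all weights over any field.
\end{abstract}
\maketitle

\section{Introduction}

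Let $\Bbbk$ be an algebraically closed field of characteristic $p\geq0$ and let $q\in\Bbbk^\times$. We assume that $1+q^2+\dots+q^{2(\ell-1)}=0$ for some positive integer $\ell$, which we take to be minimal. The Hecke algebra $H_n(q)$ of type $A$ with parameter $q^2$ has simple modules $D^\lambda$, indexed by the $\ell$-regular partitions of $n$. When $q=1$ these are the simple modules of the symmetric group. Those with at most two rows are the simple modules of the Temperley-Lieb algebra.

Let $\lambda_1\geq\dots\geq\lambda_N\geq0$ be integers, no $\ell$ of which are equal. This work concerns the series
\be\label{eq:L}
L_\lambda(x):=\sum_{k=0}^\infty\dim(D^{\lambda+(k^N)})\,x^k .
\ee
For $N=2$ and $\Bbbk=\C$, Iohara, Lehrer and Zhang \cite{ILZ} proved that
\be\label{eq:ilz}
L_{(a\ell+b,0)}(x)=\frac{p_{\ell-1-b}(x)}{p_\ell(x)}\,c(x)^{a\ell}\qquad(0\leq b\leq\ell-2).
\ee
Here $c(x)$ is the Catalan series, $p_1(x)=p_2(x)=1$ and $p_{i+1}(x)=p_i(x)-xp_{i-1}(x)$. Thus the coefficients grow like $(2\cos\frac\pi\ell)^{2k}$ if $a=0$, and like $k^{-3/2}4^k$ otherwise.

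Our purpose is to treat all $N$ and all fields. Using only the abacus and the Littlewood-Richardson rule, we attach to $\lambda$ a product $G_d$ of general linear groups, of rank $r$ say, positive integers $N_1,\dots,N_r$ with sum $N$, and products $\beta_1,\dots,\beta_r$ of quantum integers. Our main result (Theorem \ref{thm:main}) is that for some $C_\lambda>0$,
\be\label{eq:intro}
\dim D^{\lambda+(k^N)}\sim C_\lambda\,k^{-(\dim G_d-1)/2}\Bigl(N^N\prod_{a=1}^r(\beta_a/N_a)^{N_a}\Bigr)^k .
\ee
There is no restriction on $N$, $\lambda$, $\ell$ or $p$. The weights fall into cells, on which the exponent and the rate in \eqref{eq:intro} are constant. We classify the cells (Corollary \ref{cor:cells}), and in each cell which occurs we find weights for which $L_\lambda(x)$ is given by an exact formula (Theorem \ref{thm:exact}). For $N\geq3$ we do not obtain a closed formula for every $L_\lambda(x)$, nor for every $C_\lambda$. The decomposition numbers involved are unknown in general when $p>0$, and are conjectured to grow exponentially already for $N=3$ \cite{LW}.

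For $N=2$, the series \eqref{eq:L} was found by Erdmann \cite{Er} when $q=1$, and Spencer \cite{Sp} gave the dimensions over any field as alternating sums. For $N<\ell$ and $\lambda$ in the fundamental alcove, the dimensions count paths in that alcove; see Mathieu \cite{Ma} and Andersen \cite{An}. Recent work on tensor powers \cite{CEOT,OT} estimates the sum of the dimensions over all $\lambda$, for $N=2$ or for $p=0$. We know of no earlier determination of the growth rate of \eqref{eq:L} for general $\lambda$ when $N\geq3$.

The key step is Theorem \ref{thm:red}, which identifies certain quotients of the character ring of quantum $\GL_N$, together with their bases of tilting characters, with the character rings of smaller classical groups. For $p=0$ this picture goes back to Lusztig; see \cite{Os,Xi} and, in the language of extremal weights used here, \cite{Ka,BN}. For $\ell=p>N$ the resulting description of cells was predicted by Achar, Hardesty and Riche \cite{AHR}, and Achar and Hardesty \cite{AH} proved a related statement on the cohomology of tilting modules. Our proof rests on the imaginary Schur-Weyl duality of Kleshchev and Muth \cite{KM}. The device of truncating a module by its core is borrowed from the theory of RoCK blocks \cite{EK,MNSS}, and \eqref{eq:Psi} below has the shape of the RoCK block formulae of \cite{CT,LM}. In \S\ref{s:ex} we return to the Temperley-Lieb algebras and extend \eqref{eq:ilz} to any field.

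\section{Tilting characters and the abacus.}

\subsection{Definitions}
Let $G$ be quantum $\GL_N$ over $\Bbbk$ with parameter $q$. A \emph{weight} is a weakly decreasing $\lambda\in\Z^N$. It is a \emph{partition} if $\lambda_N\geq0$, and it is \emph{regular} if no $\ell$ of its entries are equal. We write $|\lambda|=\sum\lambda_b$.

The character ring $R=\C[t_1^{\pm1},\dots,t_N^{\pm1}]^{S_N}$ has the basis of Schur functions $s_\lambda$, and the basis of characters $T(\lambda)$ of the indecomposable tilting modules. Let $\phi_\lambda(f)$ be the coefficient of $T(\lambda)$ in $f\in R$. We call $f$ \emph{tilting} if every $\phi_\lambda(f)$ is in $\N$, and write $f\leq f'$ if $f'-f$ is tilting. Put
\[
V=\sum t_b,\qquad V^*=\sum t_b^{-1},\qquad\det=\prod t_b,\qquad\Omega=V^N/\det .
\]
The span of the $s_\lambda$ with $\lambda$ a partition is denoted $R^\pol$. The superscript $\cl$ refers to the classical general linear groups over $\Bbbk$.

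\subsection{Review of tilting modules}
The following facts may be found in \cite[Chs. 3, 4]{Do}.

\begin{enumerate}
\item[(T1)] $T(\lambda)-s_\lambda$ is a combination of $s_\mu$ with $\mu\lhd\lambda$. The elements $V$ and $\det^{\pm1}$ are tilting, as are products and duals of tilting elements, and $T(\lambda+(1^N))=\det\cdot T(\lambda)$.
\item[(T2)] For a partition $\lambda$, the symmetric function $\Phi_\lambda:=\sum_\mu\phi_\lambda(s_\mu)s_\mu$ (summed over partitions) is independent of $N$. It is the image under $s_\mu\mapsto s_{\mu'}$ of the character of the simple polynomial module of highest weight $\lambda'$. If $\lambda$ is $\ell$-regular, then $\sum_\mu\phi_\lambda(s_\mu)[S^\mu]=[D^\lambda]$, where the $S^\mu$ are the Specht modules. Otherwise this sum is zero.
\item[(T3)] (Steinberg's theorem.) If $\bar\lambda$ is $\ell$-regular and $\lambda'=\bar\lambda'+\ell\sigma'$, then
$\Phi_\lambda=(-1)^{(\ell-1)|\sigma|}\,\Phi_{\bar\lambda}\cdot\Phi^\cl_\sigma(t_1^\ell,t_2^\ell,\dots)$.
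\end{enumerate}
In particular, a partition $\lambda$ is $\ell$-regular if and only if $T(\lambda)\leq V^{|\lambda|}$, and for a regular partition $\lambda$,
\be\label{eq:dim}
\dim D^{\lambda+(k^N)}=\phi_\lambda(V^{|\lambda|}\Omega^k).
\ee
Write $\kappa\preceq\lambda$ if $T(\kappa)\leq fT(\lambda)$ for some tilting $f$. The equivalence classes of this preorder are the \emph{cells}.

\subsection{The loop algebra and the crystal}
The \emph{beads} of $\lambda$ are the integers $\lambda_b+N-b$. Let $\nu_j$ be the number of beads on runner $j$, that is, congruent to $j$ modulo $\ell$. We call $\nu=(\nu_0,\dots,\nu_{\ell-1})$ the \emph{content} of $\lambda$, and write $\|\nu\|^2=\sum\nu_j^2$. Let $R_\nu$ be the span of the $s_\lambda$ of content $\nu$. By the linkage principle, $R_\nu$ is also spanned by the corresponding $T(\lambda)$.

Multiplication by the Vandermonde determinant identifies $R$ with $\bigwedge^N\C[t^{\pm1}]$. Hence $R$ is a module for the Lie algebra $\fg\cong\mathfrak{gl}_\ell(\C[t^{\pm\ell}])$ of $\C[t^{\pm\ell}]$-linear endomorphisms of $\C[t^{\pm1}]$. Write $\fg=\fn\oplus\fh\oplus\fn^+$, where $\fh$ preserves the runners and $\fn$ moves beads to runners with larger labels. For $j\in\Z/\ell$, let $F_j$ send $t^{x-1}$ to $t^x$ and $E_j$ send $t^x$ to $t^{x-1}$ for all $x\equiv j$, and let them kill the other monomials.

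The element $t^k\in\fg$ acts on $R$ as multiplication by $\sum t_b^k$, so multiplication by any $f\in R$ is the action of an element of $U(\fg)$. Conversely, $\fg$ is generated by the $E_j$, the $F_j$ and the $t^{k\ell}$, and $F_jT(\lambda)$, $E_jT(\lambda)$ are the components of $VT(\lambda)$, $V^*T(\lambda)$ of a given content. This proves:
\begin{enumerate}
\item[(T4)] For each $u\in U(\fg)$ there is a tilting $f_u$ such that, for all $\lambda$, every $T(\kappa)$ occurring in $uT(\lambda)$ occurs in $f_uT(\lambda)$.
\end{enumerate}

Fix $j$. Reading the beads of $\lambda$ in increasing order, write $+$ for each bead which $F_j$ can move and $-$ for each bead which $E_j$ can move. Repeatedly cancel adjacent pairs $-+$. There remain $\varphi_j(\lambda)$ signs $+$ followed by $\varepsilon_j(\lambda)$ signs $-$, where $\varphi_j-\varepsilon_j=\nu_{j-1}-\nu_j$. The crystal operators $\tilde f_j$ and $\tilde e_j$ move the bead of the last $+$ and of the first $-$ respectively. We need the modular branching rules, in the following form.
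\begin{enumerate}
\item[(T5)] If $\tilde f_j\lambda$ is defined, then $T(\tilde f_j\lambda)\leq F_jT(\lambda)$. The functional $\phi_\lambda F_j^{(m)}$ is zero for $m>\varepsilon_j(\lambda)$, and equals $\phi_{\tilde e_j^m\lambda}$ for $m=\varepsilon_j(\lambda)$. The same holds with $(F_j,\tilde f_j,\tilde e_j,\varepsilon_j)$ replaced by $(E_j,\tilde e_j,\tilde f_j,\varphi_j)$.
\end{enumerate}
Here $F_j^{(m)}=F_j^m/m!$. After a twist by a power of $\det^\ell$, (T2) turns the statements for $F_j$ into the branching rules for simple modules of $q$-Schur algebras; see \cite{Br}, \cite[Prop. 5.20, \S7]{CR} and \cite{Lo}. Those for $E_j$ follow by duality. In particular, the crystal operators preserve cells.

\subsection{Extremal weights}
Call $\lambda$ \emph{$j$-extremal} if $\varepsilon_j(\lambda)=0$ or $\varphi_j(\lambda)=0$. In that case let $r_j\lambda$ be the other end of its $j$-string. Call $\lambda$ \emph{extremal} if all the weights $r_{j_1}\cdots r_{j_k}\lambda$ are defined.

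The $r_j$ permute the entries of the content, while passing from the interior of a string to an end increases $\|\nu\|$. Since $\|\nu\|\leq N$, every weight can be moved by crystal operators to an extremal weight whose content is weakly decreasing.

\begin{lemma}\label{lem:ext}
Let $\nu$ be weakly decreasing and let $\psi=\sum c_\lambda\phi_\lambda$ be a possibly infinite sum over weights of content $\nu$. Then $\psi(\fn R)=0$ if and only if every $\lambda$ with $c_\lambda\neq0$ is extremal.
\end{lemma}
\begin{proof}
If $m$ is the maximum of $\varepsilon_j$ on the support of $\psi$, then $\psi F_j^{(m)}\neq0$ by (T5). So $\psi F_j=0$ exactly when $\varepsilon_j$ vanishes on the support, and similarly for $E_j$. Hence $\psi$ is killed by $E_j$ or $F_j$ exactly when its support is $j$-extremal. In that case $\psi n_j=\pm\sum c_\lambda\phi_{r_j\lambda}$, where $n_j=\exp(E_j)\exp(-F_j)\exp(E_j)$.

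Thus the support is extremal if and only if each $\psi n_{j_1}\cdots n_{j_k}$ is killed, for each $j$, by $E_j$ or $F_j$. Up to sign, the conjugates of the pairs $\{E_j,F_j\}$ under products of the $n_j$ are all the pairs of opposite real root vectors of $\fg$. Each such pair has one member in $\fn$. Since $\nu$ is decreasing, $\mathfrak{sl}_2$-theory shows that if either member kills $\psi$, then the one in $\fn$ does.
\end{proof}

\section{Tilting characters of extremal weight.}\label{s:red}

In this section we fix a weakly decreasing content $\nu$. Put $m_i=\nu_{i-1}-\nu_i$ for $1\leq i\leq\ell$, with $\nu_\ell=0$, and let
\[
G_\nu=\prod_{i=1}^\ell\GL_{m_i}(\Bbbk).
\]
We write $R'$, $T'(\sigma)$ and $\phi'_\sigma$ for the character ring of $G_\nu$, its tilting basis and the dual functionals, where $\sigma=(\sigma^1,\dots,\sigma^\ell)$. The variables of $R'$ are $z_1,\dots,z_{\nu_0}$, and $z_a$ belongs to the factor with index $i_a$. Thus the $i_a$ are the column lengths of $\nu$. Put $\zeta_a=(-1)^{i_a-1}z_a$.

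The \emph{core} is the partition with beads $j+\ell y$, $0\leq y<\nu_j$. Let $\xi$ be its Schur function. No other partition has the same size and content, so $\xi$ is tilting.

\subsection{An evaluation map}
Consider the $\fg$-module
\[
\bV=\bigotimes_a\textstyle\bigwedge^{i_a}\bigl(\C[z_a^{\pm1}][t]/(t^\ell-\zeta_a)\bigr),\qquad v=\bigotimes_a(t^{i_a-1}\wedge\dots\wedge t\wedge1),
\]
where the $a$-th exterior power is taken over $\C[z_a^{\pm1}]$. Its contents are dominated by $\nu$ and have norm at most $\|\nu\|$. Its part of content $\nu$ is $\C[z^{\pm1}]v$. Comultiplication in the exterior algebra gives a $\fg$-map $\ev:R\to\bV$.

This map has a concrete description. For $z\in(\C^\times)^{\nu_0}$, let $Z(z)$ be the set of tuples $t=(S_a)$, where $S_a$ is a set of $i_a$ distinct $\ell$-th roots of $\zeta_a$. We regard $t$ as a list of $N$ numbers, so that $f(t)$ makes sense for $f\in R$. Order each $S_a$, and let $\Delta$ denote the Vandermonde determinant. The fibre $\bV_z$ is then the space of functions on $Z(z)$, with $\ev(f)=f(t)\Delta(t)$ and $v=\prod\Delta(S_a)$.

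Let $\kappa$ have content $\nu$, $\ell$-quotient $(\kappa^{(j)})$ and $\ell$-sign $\epsilon(\kappa)$. In $\ev(s_\kappa)$, the beads on runner $j$ must be distributed one to each factor with $i_a>j$. This gives one determinant for each runner, so
\be\label{eq:ev}
\ev(\xi)=\pm\prod_{a<b}(\zeta_a-\zeta_b)^{\min(i_a,i_b)}\,v,\qquad\ev(s_\kappa)=\Pi(s_\kappa)\,\ev(\xi),
\ee
where
\be\label{eq:Pi}
\Pi(s_\kappa):=\epsilon(\kappa)\prod_{j=0}^{\ell-1}s_{\kappa^{(j)}}(\zeta_a:i_a>j).
\ee
Extend $\Pi$ to a linear map $R\to R'$ which vanishes on the other contents. The algebra $\fh$ acts on $R_\nu$ by the power sums of the separate runners. Hence $R_\nu=U(\fh)\xi$, the map $\Pi$ is onto, and $\Pi(R^\pol)$ is the polynomial part of $R'$.

\begin{lemma}\label{lem:Pi}
Let $u\in U(\fg)$, $h\in R_\nu$ and $t=(S_a)\in Z(z)$.
\begin{enumerate}
\item $\Pi(uh)=\Pi(u\xi)\Pi(h)$ and $h(t)=\xi(t)\,\Pi(h)(z)$.
\item Suppose that whenever $\zeta_a=\zeta_b$, one of $S_a,S_b$ contains the other. Then $\xi(t)\neq0$.
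\item If the $\zeta_a$ are distinct, then for all $f\in R$,
\[
\Pi(f)(z)=\sum_{t\in Z(z)}\frac{w(t)}{\xi(t)}f(t),\qquad w(t):=\ell^{-N}\prod_a\prod_{\{\eta,\eta'\}\subseteq S_a}|1-\eta/\eta'|^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from $\ev(h)=\Pi(h)\ev(\xi)$. By \eqref{eq:ev}, for generic $z$,
\[
\xi(t)=\pm\prod_{a<b}\frac{(\zeta_a-\zeta_b)^{\min(i_a,i_b)}}{\prod_{\eta\in S_a,\,\eta'\in S_b}(\eta-\eta')}.
\]
At a point as in (2) with $\zeta_a=\zeta_b$, exactly $\min(i_a,i_b)$ factors $\eta-\eta'$ vanish. For each of them $(\zeta_a-\zeta_b)/(\eta-\eta')$ tends to $\ell\eta^{\ell-1}\neq0$, which proves (2).

If all $|z_a|=1$, the Cauchy-Binet formula shows that the monomial basis of $\bV_z$ is orthonormal for $\ell^{-N}$ times the counting measure. Pairing $\ev(f)$ with $v$ gives (3) in this case. The general case follows by analytic continuation, since $w$ is locally constant.
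\end{proof}

\subsection{A global Weyl module}
Let $J\subset R$ be the $\fg$-submodule generated by the $R_{\nu'}$ with $\|\nu'\|>\|\nu\|$, and let $\bW=U(\fg)v\subseteq\bV$.

\begin{lemma}\label{lem:W}
The module $\bW$ is free of finite rank over $R'$, and any basis specialises to a basis of $\bV_z$ when the $\zeta_a$ are distinct. There is a $\fg$-map $\iota:\bW\to R/J$ with $\iota(\Pi(h)v)=h+J$ for all $h\in R_\nu$.
\end{lemma}
\begin{proof}
Let $W(\nu)$ be the global Weyl module for $\mathfrak{sl}_\ell(\C[t^{\pm\ell}])$, that is, the universal integrable module generated by a vector of weight $\nu$ which is killed by $\fn^+$. Its top weight space is the character ring of $\prod_{i<\ell}\GL_{m_i}$. It is free over that ring of rank $\prod_a\binom{\ell}{i_a}$, and it embeds in $\bV$ by sending the generator to $v$. For these facts see \cite{CL,CFK} and \cite[\S5]{BCGM}.

Let $\fh_0\subset\fh$ consist of the elements supported on the last runner. It acts on $v$ through the character ring $R''$ of $\GL_{m_\ell}$. Hence $\bW=W(\nu)\otimes R''$ is free over $R'$, of rank $\dim\bV_z$. When the $\zeta_a$ are distinct, $\bV_z$ is a simple $\fg$-module, so $\bW$ maps onto it. This proves the first sentence.

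The algebra $\fh_0$ also acts on $R_\nu$ through $R''$, and $\fn^+R_\nu\subseteq J$. By universality there is a map $\iota$, linear for the traceless part of $\fg$, which sends $v\otimes g$ to $g\xi+J$ for $g\in R''$. Since $\fh$ is the sum of $\fh_0$ and its traceless part, $\iota(uv)=u\xi+J$ for all $u\in U(\fh)$. It follows that $\iota$ commutes with the centre of $\fg$ as well, and has the stated property.
\end{proof}

\subsection{Imaginary modules}
Let $\cR_\gamma$ be the KLR algebra over $\Bbbk$ of the cyclic quiver with vertices $\Z/\ell$, where $\gamma=\sum\gamma_j\alpha_j$, and put $\delta=\sum\alpha_j$. Let $\bar\gamma\in\Z^\ell$ be such that a product of the $F_j$ of degree $\gamma$ subtracts $\bar\gamma$ from the content. The \emph{words} of a module $Y$ are the sequences $\mathbf j$ with $e(\mathbf j)Y\neq0$, counted with multiplicity $\dim e(\mathbf j)Y$. The words of an induction product $Y\circ Y'$ are the shuffles of those of $Y$ and $Y'$. For $1\leq i<\ell$ put
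\[
\mathbf g_{i,k}=i^k\,(i+1)^k\cdots(\ell-1)^k\,(i-1)^k\cdots1^k\,0^k .
\]

We use \cite[Theorems 1, 2, 10]{KM}, for a balanced convex preorder and with all words reversed.

\begin{theorem}[Kleshchev-Muth]\label{thm:KM}
Let $Y$ be a simple $\cR_{n\delta}$-module. Suppose that the degree $\gamma$ of every initial segment of every word of $Y$ satisfies $\bar\gamma\in\sum_{j\neq0}\N\bar\alpha_j$. Then $Y$ has the same words as a product $Y_1\circ\dots\circ Y_{\ell-1}$ with the following properties.
\begin{enumerate}
\item Every word of $Y_i$ is a shuffle of words which begin with $i$, end with $0$ and contain each residue once.
\item There is a partition $\mu^i$ such that the multiplicity of $\mathbf g_{i,k_1}\mathbf g_{i,k_2}\cdots$ in $Y_i$ is $\prod_u(k_u!)^\ell$ times the multiplicity of the weight $(k_1,k_2,\dots)$ in the classical simple polynomial module of highest weight $\mu^i$.
\end{enumerate}
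\end{theorem}

The hypothesis excludes real roots from the root partition of $Y$, so that $Y$ is imaginary in the sense of \cite{KM}.

The word $\mathbf g_{i,k}$ corresponds to the operator
\[
\Gamma_{i,k}=F_0^{(k)}F_1^{(k)}\cdots F_{i-1}^{(k)}F_{\ell-1}^{(k)}\cdots F_{i+1}^{(k)}F_i^{(k)}.
\]
In $\Gamma_{i,k}v$ each tensor factor must return to its highest content. It therefore receives either none of the $F_j$, or each of them once. In the latter case $i_a=i$, because $F_i$ acts first, and the factor is multiplied by $(-1)^{i-1}\zeta_a=z_a$. Hence, with $e_k$ the elementary symmetric function,
\be\label{eq:GG}
\Pi(\Gamma_{i,k}h)=e_k(z_a:i_a=i)\,\Pi(h)\qquad(h\in R_\nu).
\ee

\subsection{The reduction theorem}

\begin{theorem}\label{thm:red}
There is a bijection $\sigma\mapsto\kappa(\sigma)$ from the weights of $G_\nu$ to the extremal weights of content $\nu$ such that
\[
\Pi(T(\kappa(\sigma)))=T'(\sigma),
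\]
while $\Pi(T(\kappa))=0$ for all other weights $\kappa$. Equivalently, $\phi_{\kappa(\sigma)}=\phi'_\sigma\Pi$. These functionals vanish on $J$.
\end{theorem}
\begin{proof}
Since $\Pi(\fn R)=0$, Lemma \ref{lem:ext} shows that $\Pi$ kills $T(\kappa)$ unless $\kappa$ is extremal of content $\nu$. Suppose that it is. Then $\phi_\kappa(\fn R)=0$, so by the PBW theorem the module $\phi_\kappa U(\fg)$ involves only contents dominated by $\nu$. Its set of contents is stable under permutations, so they have norm at most $\|\nu\|$. Thus $\phi_\kappa(J)=0$, and by Lemma \ref{lem:W}, $\phi_\kappa$ factors through $\Pi$. In particular $\Pi(T(\kappa))\neq0$.

Multiplication by $\det^\ell$ on $R$ corresponds under $\Pi$ to multiplication by $\prod z_a^{i_a}$. We may therefore work with partitions. It suffices to show that for each tuple of partitions $\sigma$, the functional $\phi'_\sigma\Pi$ agrees on $R^\pol$ with $\phi_\kappa$ for some partition $\kappa$.

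\smallskip\noindent{\bf Case 1:} $m_\ell=0$. Let $\kappa$ be an extremal partition of content $\nu$. The last runner is empty, so $\kappa$ is regular. By \cite{BK}, $D^\kappa$ is a simple module over $\cR_{\alpha+n\delta}$, where $\alpha$ is the degree of the core. (We shift residues so that $F_j$ adds nodes of residue $j$.) The block of the core is a matrix algebra, with simple module $S$ say. So the restriction of $D^\kappa$ to $\cR_\alpha\otimes\cR_{n\delta}$ is $S\boxtimes Y$ for some $Y$. The words of a Specht module are the residue sequences of the standard tableaux, so (T2) gives
\be\label{eq:Y}
\dim e(j_1\dots j_m)Y=\phi_\kappa(F_{j_m}\cdots F_{j_1}\xi).
\ee
By \eqref{eq:GG}, $Y\neq0$. Let $\gamma$ be the degree of an initial segment of a word of $Y$. Since $\phi_\kappa$ factors through $\ev$, the content $\nu-\bar\gamma$ occurs in $\bV$. Hence
\be\label{eq:prefix}
\bar\gamma\in\sum_{j\neq0}\N\bar\alpha_j\qquad\text{and}\qquad\|\nu-\bar\gamma\|^2\leq\|\nu\|^2 .
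\ee

We claim that $Y$ is simple. Suppose that $\gamma$ is also the degree of a final segment of a word of $S$. Removing the corresponding nodes from the core gives a partition of content $\nu+\bar\gamma$, and lowers the sum of $\lfloor x/\ell\rfloor$ over the beads $x$ by $\gamma_0$. For a partition of content $\nu'$ this sum is at least $\frac12(\|\nu'\|^2-N)$, with equality for a core. So $\|\nu+\bar\gamma\|^2\leq\|\nu\|^2-2\gamma_0$. Adding this to \eqref{eq:prefix} gives $\|\bar\gamma\|^2+\gamma_0\leq0$, whence $\gamma=0$. Now let $Y'$ be a simple submodule of $Y$. By what we have just shown, only the trivial shuffle contributes to the restriction of $S\circ Y'$ to $\cR_\alpha\otimes\cR_{n\delta}$, which is therefore $S\boxtimes Y'$. But $D^\kappa$ is a quotient of $S\circ Y'$, so $Y=Y'$.

Theorem \ref{thm:KM} now applies to $Y$. Suppose that a concatenation of blocks $\mathbf g_{i,k}$ is written as a shuffle of the short words in part (1) of that theorem. The $k$ short words which end in the first block lie inside it, so they fill it and begin with $i$. By induction each block $\mathbf g_{i,k}$ comes entirely from $Y_i$. Thus the multiplicity of the concatenation in $Y$ is the product of the multiplicities in part (2).

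Put $\sigma^i=(\mu^i)'$. By (T2) for the classical groups, the weight multiplicity in part (2) is the Hall product $\langle\Phi^\cl_{\sigma^i},e_{k_1}e_{k_2}\cdots\rangle$. It is non-zero when $(k_1,k_2,\dots)=\mu^i$, so \eqref{eq:GG} and \eqref{eq:Y} force $\sigma^i$ to have at most $m_i$ rows. The same equations show that $\phi_\kappa$ and $\phi'_\sigma\Pi$ agree on all products of the $\Gamma_{i,k}$ applied to $\xi$. The images of these products span $\Pi(R^\pol)$, so $\phi_\kappa=\phi'_\sigma\Pi$ on $R^\pol$.

Finally, on $R^\pol$ the functionals $\phi'_\sigma\Pi$ are linearly independent, and each is a combination of extremal $\phi_\kappa$. So every $\sigma$ arises from some $\kappa$.

\smallskip\noindent{\bf Case 2:} $m_\ell$ is arbitrary. Identify the span of the Schur functions with the given core with the symmetric functions in $\ell$ alphabets, by the isometry $s_\kappa\mapsto\epsilon(\kappa)\prod_js_{\kappa^{(j)}}(X_j)$. Taking the adjoint of the substitution \eqref{eq:Pi}, we see that $\phi'_\sigma\Pi$ is given on $R^\pol$ by the Hall product with
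\be\label{eq:Psi}
\Psi_\sigma=\prod_{i=1}^\ell(-1)^{(i-1)|\sigma^i|}\,\Phi^\cl_{\sigma^i}(X_0+\dots+X_{i-1}).
\ee
Subtracting $m_\ell$ from every $\nu_j$ changes neither the core nor this identification. So by Case 1, the product of the factors with $i<\ell$ is $\Phi_{\bar\kappa}$ for an $\ell$-regular $\bar\kappa$ with at most $N-\ell m_\ell$ rows. By the Murnaghan-Nakayama rule, multiplication by $g(X_0+\dots+X_{\ell-1})$ corresponds to multiplication by $g(t_1^\ell,t_2^\ell,\dots)$. Hence (T3) gives $\Psi_\sigma=\Phi_\kappa$, where
\be\label{eq:st}
\kappa'=\bar\kappa'+\ell(\sigma^\ell)'.
\ee
This $\kappa$ has at most $N$ rows, and the proof is complete.
\end{proof}

\begin{remark}\label{rem:comb}
The bijection is combinatorial. When $p=0$ we have $\Phi^\cl_\mu=s_\mu$, and $\kappa(\sigma)$ is the least partition occurring in \eqref{eq:Psi}. It is the same when $p>0$. Indeed, the matrix expressing the extremal $\Phi_\kappa$ over $\Bbbk$ in terms of those over $\C$ is unitriangular when rows and columns are matched by $\kappa$, and also when they are matched by $\sigma$. A triangular matrix has at most one transversal of non-zero entries, so the two matchings agree.
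\end{remark}

\begin{corollary}\label{cor:cells}
We have $\kappa(\sigma)\preceq\kappa(\tilde\sigma)$ if and only if $\sigma\preceq\tilde\sigma$. The cells of $G$ are in bijection with the pairs consisting of a partition $\nu$ of $N$ with at most $\ell$ parts and a cell of $G_\nu$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:red}, $\Pi$ preserves $\leq$. So by Lemma \ref{lem:Pi}(1), for tilting $f$,
\be\label{eq:down}
T(\kappa(\sigma))\leq fT(\kappa(\tilde\sigma))\quad\Longrightarrow\quad T'(\sigma)\leq\Pi(f\xi)\,T'(\tilde\sigma),
\ee
and $\Pi(f\xi)$ is tilting. Conversely, let $T'(\sigma)\leq gT'(\tilde\sigma)$ and write $g=\Pi(u\xi)$ with $u\in U(\fh)$. Then $T(\kappa(\sigma))$ occurs in $uT(\kappa(\tilde\sigma))$, and (T4) applies.

Every cell contains an extremal weight of decreasing content, and it remains to see that this content is unique. If $\kappa(\sigma)\preceq\lambda$, then $\Pi(fT(\lambda))\neq0$ for some $f$, so $\ev(T(\lambda))\neq0$. Hence $\nu$ dominates the content of $\lambda$, and uniqueness follows by symmetry.
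\end{proof}

For $\ell=p>N$ this is the recursive classification predicted in \cite{AHR}, since $G_\nu$ is the reductive centraliser of a nilpotent element of Jordan type $\nu'$. We do not compare our bijection with the Lusztig-Vogan bijection used there.

\section{Generating functions for the simple modules.}

\subsection{The digits of a weight}
When $p>0$, the results of \S\ref{s:red} apply to the classical groups, with $q=1$ and $\ell=p$. They extend factor by factor to products of such groups: $\Pi$ and $\bW$ become tensor products, and $J$ becomes the sum of the ideals coming from the factors. We may therefore iterate. Put
\[
\ell_1=\ell,\qquad\ell_s=p\ \ (s\geq2),\qquad P_s=\ell_1\cdots\ell_s,\qquad P_0=1 .
\]

Start with $G_0=G$ and $\lambda^{[0]}=\lambda$. Move $\lambda^{[s-1]}$ by crystal operators to an extremal weight of decreasing content. Let $G_s$, $\Pi_s$, $\xi_s$ and $\kappa_s$ be the data which \S\ref{s:red} attaches to that content, and write the extremal weight as $\kappa_s(\lambda^{[s]})$. If $p=0$, stop at $d=1$. If $p>0$, stop at the first $d\geq1$ for which $G_d$ is a torus.

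The process does stop. Otherwise the rank of $G_s$ is eventually constant, and some factor $\GL_m$ with $m\geq2$ has content $(m,0,\dots,0)$ at every later step. For this content $\kappa(\sigma)=(p-1)\rho+p\sigma$, where $\rho=(m-1,\dots,0)$. By Corollary \ref{cor:cells}, one fixed weight of $\GL_m$ then lies, for every $k$, in the cell of a weight $(p^k-1)\rho+p^k\sigma$. Its tilting module is therefore projective over the $k$-th Frobenius kernel \cite[II.E]{Ja}. So its dimension is divisible by $p^k$ for all $k$, which is absurd.

The factors of $G_s$ are labelled by sequences $(i_1,\dots,i_s)$ with $1\leq i_u\leq\ell_u$.

\begin{definition}\label{def:digits}
Let $y_1,\dots,y_r$ be the coordinates on the maximal torus of $G_d$, and let $(i_{a,1},\dots,i_{a,d})$ be the label of the factor containing $y_a$. We call these the \emph{digits} of $\lambda$, and put
\[
N_a=\prod_{s=1}^di_{a,s},\qquad\beta_a=\prod_{s=1}^d\frac{\sin(\pi i_{a,s}/P_s)}{\sin(\pi/P_s)},\qquad B=N^N\prod_{a=1}^r\Bigl(\frac{\beta_a}{N_a}\Bigr)^{N_a}.
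\]
We also put $\lambda^*=\kappa_1\kappa_2\cdots\kappa_d(\lambda^{[d]})$, and call weights of this form \emph{fully extremal}.
\end{definition}

Clearly $\sum N_a=N$. By Corollary \ref{cor:cells}, the digits depend only on the cell of $\lambda$, and $\lambda^*$ lies in that cell. Twisting by a power of $\det^{P_d}$ preserves fully extremal weights, so every cell contains a fully extremal partition.

\begin{lemma}\label{lem:reg}
If $\lambda$ is regular, then all $i_{a,1}<\ell$. Hence all $\beta_a>0$, and $\lambda^*$ is regular.
\end{lemma}
\begin{proof}
After a twist, we may assume that $\lambda_N>0$. Then $T(\lambda)\leq V^{|\lambda|}$, so $T(\tilde f_j\lambda)\leq V^{|\lambda|+1}$, and $\tilde f_j\lambda$ is regular. By duality $\tilde e_j$ also preserves regularity. So $\kappa_1(\lambda^{[1]})$ is regular, as are its twists. By \eqref{eq:st} this forces $m_\ell=0$. Thus $\lambda^*$ has an empty runner, and is regular.
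\end{proof}

\subsection{An exact formula}
Let $y\in(\C^\times)^r$. A \emph{tower} over $y$ consists of $r$ trees of complex numbers, built as follows. The $a$-th tree has $y_a$ at level $d$. Each of its numbers $z$ at level $s\geq1$ has as children, at level $s-1$, a set of $i_{a,s}$ distinct $\ell_s$-th roots of $(-1)^{i_{a,s}-1}z$.

The numbers at level $s$ of a tower $t$ form a point $t^{[s]}$ of the torus of $G_s$, up to the Weyl group, and $t^{[s-1]}\in Z(t^{[s]})$. We write $f(t)=f(t^{[0]})$ for $f\in R$, and
\[
w(t)=\prod_{s=1}^dw(t^{[s-1]})>0,\qquad\Xi(t)=\prod_{s=1}^d\xi_s(t^{[s-1]}).
\]
Let $Z(y)$ be the finite set of towers over $y$. Numbers at the same level of one tree are distinct. So for generic $y$, the distinctness hypothesis of Lemmas \ref{lem:Pi}(3) and \ref{lem:W} holds at every level.

Let $K$ be the product of unitary groups of the same type as $G_d$, with Haar measure of mass one. The indecomposable tilting characters of $G_d$ are the irreducible characters of $K$. Let $\chi$ be the one with highest weight $\lambda^{[d]}$, and put $X=T(\lambda^*)$.

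\begin{theorem}\label{thm:exact}
We have $X(t)=\chi(y)\Xi(t)$ for $t\in Z(y)$, and for all $f\in R$,
\be\label{eq:exact}
\phi_{\lambda^*}(f)=\int_K\chi(y^{-1})\sum_{t\in Z(y)}\frac{w(t)}{\Xi(t)}f(t)\,dy .
\ee
The sum, defined for generic $y$, is a symmetric Laurent polynomial in the eigenvalues of $y$. In particular, if $\lambda$ is a fully extremal regular partition, then over any field,
\be\label{eq:gf}
L_\lambda(x)=\int_K\chi(y^{-1})\sum_{t\in Z(y)}\frac{w(t)\,V(t)^{|\lambda|}}{\Xi(t)\,(1-x\Omega(t))}\,dy .
\ee
\end{theorem}
\begin{proof}
By Theorem \ref{thm:red}, $\phi_{\lambda^*}(f)$ is the multiplicity of $\chi$ in $\Pi_d\cdots\Pi_1(f)$. Now apply Lemma \ref{lem:Pi} at each level, and then \eqref{eq:dim}.
\end{proof}

\subsection{The other weights in a cell}
For an arbitrary weight we have a weaker formula, in which the coefficients are not known.

Call a linear map $\Theta$ from $R$ to the character ring of $K$ \emph{fibred} if, for $y$ in a dense Zariski open set, the functional $f\mapsto\Theta(f)(y)$ is a linear combination of the evaluations at the towers over $y$. Call a functional $\psi$ on $R$ \emph{bounded by $\lambda^*$} if there is a tilting $f_1$ such that $\psi(T(\kappa))\neq0$ implies $X\leq f_1T(\kappa)$. For example, $\phi_\lambda$ is bounded by $\lambda^*$.

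\begin{proposition}\label{prop:fib}
If $\psi$ is bounded by $\lambda^*$, there is a fibred map $\Theta$ such that $\psi(fX)=\int_K\Theta(f)$ for all $f\in R$.
\end{proposition}
\begin{proof}
We prove the statement for the groups $G_d,G_{d-1},\dots,G_0$ in turn. For $G_d$, only finitely many irreducible characters $\chi'$ satisfy $\chi\leq f_1\chi'$. So $\psi$ is integration against a fixed element of the character ring, and the statement is clear. All the remaining steps are alike, and we use the notation of \S\ref{s:red}. Put $X'=\Pi(X)$.

First, $\psi(J)=0$. Otherwise (T4) gives $X\leq f_1f_uT(\kappa)$ for some $T(\kappa)\in J$. As $J$ is an ideal, this contradicts $\phi_{\lambda^*}(J)=0$.

Choose an $R'$-basis $b_n=u_nv$ of $\bW$, with $u_n\in U(\fg)$, and write $fv=\sum_ng_n(f)b_n$. Define functionals on $R'$ by $\psi_n(g)=\psi\iota(gb_n)$. By Lemma \ref{lem:W},
\[
\psi(fX)=\psi\iota(fX'v)=\sum_n\psi_n(g_n(f)X').
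\]
Moreover $\psi_n(T'(\sigma))=\psi(u_nT(\kappa(\sigma)))$. If this is non-zero, then $X\leq f_1f_{u_n}T(\kappa(\sigma))$, so $X'\leq\Pi(f_1f_{u_n}\xi)T'(\sigma)$ by \eqref{eq:down}. Thus $\psi_n$ is bounded by the highest weight of $X'$.

By induction $\psi_n(gX')=\int_K\Theta_n(g)$ with $\Theta_n$ fibred. Put $\Theta=\sum\Theta_ng_n$. When the $\zeta_a$ are distinct, the $b_n$ give a basis of $\bV_z$, so $g_n(f)(z)$ depends only on the values of $f$ on $Z(z)$. Hence $\Theta$ is fibred.
\end{proof}

\section{The growth of the simple modules.}

Throughout this section $\lambda$ is regular. We write $\ex(\theta)=\exp(\sqrt{-1}\,\theta)$ and
\[
A_k=k^{-(\dim G_d-1)/2}B^k .
\]

\subsection{The dominant towers}
For $\eta\in(\C^\times)^r$, the \emph{standard tower} $t(\eta)$ has, at level $s$ of its $a$-th tree, the numbers
\[
\eta_a^{P_s}\,\ex\Bigl(\pi\sum_{u>s}k_uP_s/P_u\Bigr),\qquad k_u\in\{1-i_{a,u},\,3-i_{a,u},\dots,i_{a,u}-1\}.
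\]
It lies over $(\eta_a^{P_d})$, and
\[
V(t(\eta))=\sum\beta_a\eta_a,\qquad\det(t(\eta))=\prod\eta_a^{N_a}.
\]
Put $\varrho_a=N_a/\beta_a$ and $\tau=t(\varrho)$, so that $V(\tau)=N$ and $\Omega(\tau)=B$. Let $\mathcal Z$ be the space of towers over the compact torus $|y_a|=\varrho_a^{P_d}$. It is a finite covering of that torus, and $|\det|$ is constant on it.

\begin{lemma}\label{lem:max}
On $\mathcal Z$ we have $|\Omega|\leq B$, with equality exactly on the circle of towers $t(\ex(\theta)\varrho)$. Moreover $\Xi(\tau)\neq0$.
\end{lemma}
\begin{proof}
Consider one tree, with numbers of modulus $1$ and digits $i_s$. Let $\beta^{(s)}>0$ be the product of the first $s$ factors of $\beta_a$. We claim that below a number $\ex(\theta)$ at level $s$, where $|\theta|\leq\pi$, the sum of the numbers at level $0$ has real part at most $\beta^{(s)}\cos(\theta/P_s)$. We also claim that if $|\theta|<\pi$, equality holds only for the standard choices.

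This is trivial for $s=0$. The bound at level $s-1$ decreases strictly with the absolute value of the argument, so the best children are those nearest to $1$. They have arguments $(\theta+\pi k)/\ell_s$ with $k=1-i_s,3-i_s,\dots,i_s-1$. If $|\theta|<\pi$, this set is the unique best one, and its arguments lie in $(-\pi,\pi)$ because $i_s\leq\ell_s$. Summing $\beta^{(s-1)}\cos((\theta+\pi k)/P_s)$ over $k$ proves the claim.

Multiplying level $s$ by $\eta^{P_s}$ for all $s$ takes trees to trees. So on $\mathcal Z$ the $a$-th tree contributes to $V$ a number of modulus at most $\beta_a\varrho_a$, with equality only for standard trees. The first statement follows from the triangle inequality.

For the second we verify the hypothesis of Lemma \ref{lem:Pi}(2) at each level of $\tau$. Take two numbers at level $s$, with arguments $\theta,\theta'\in(-\pi,\pi)$ and digits $i\geq i'$, and suppose that their $\zeta$'s agree. Then $\theta-\theta'\equiv\pi(i-i')$ modulo $2\pi$, which forces $|\theta-\theta'|\leq\pi(i-i')$. Hence the children of the second number are among those of the first.
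\end{proof}

\begin{lemma}\label{lem:laplace}
Let $\Theta$ be fibred. The coefficient $W(t)$ of $f(t)$ in $\Theta(f)(y)$ extends continuously to a neighbourhood in $\mathcal Z$ of the above circle. There is a constant $c>0$ such that for every homogeneous $f\in R$, of degree $m$ say,
\[
\int_K\Theta(f\Omega^k)=(c_mf(\tau)+o(1))A_k,\qquad c_m:=c\int_0^{2\pi}\ex(m\theta)\,W(t(\ex(\theta)\varrho))\,d\theta .
\]
\end{lemma}
\begin{proof}
Let $\mathcal U\subset\mathcal Z$ be the set of standard towers with $\eta_a=\varrho_a\ex(\theta+\vartheta_a)$, where $\sum N_a\vartheta_a=0$ and $|\vartheta|\leq\epsilon$. By Lemma \ref{lem:max}, a tower on the circle is the only point of $\mathcal Z$ with its value of $V$. So for small $\epsilon$, we have $V(t')\neq V(t)$ whenever $t\in\mathcal U$ and $t'$ is another tower over the same $y$. Therefore
\[
W(t)=\Theta\Bigl(\prod_{t'\neq t}\frac{V-V(t')}{V(t)-V(t')}\Bigr)(y)
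\]
is continuous on $\mathcal U$.

For generic $y$ on our torus, consider the sequence
\[
\Theta(f\Omega^k)(y)-\sum_{t\in\mathcal U\cap Z(y)}W(t)f(t)\Omega(t)^k .
\]
It satisfies a linear recurrence of bounded order whose roots are the $\Omega(t)$ with $t\notin\mathcal U$. These roots are bounded in modulus away from $B$, and the initial terms are bounded, both uniformly in $y$. So the sequence is uniformly $O(B_1^k)$ for some $B_1<B$.

The point $(\varrho_a^{P_d})$ is central in the complexification of $K$, so translation by it does not change the integral of a character. By Weyl's integration formula, $\int_K\Theta(f\Omega^k)$ is therefore, up to $O(B_1^k)$, a positive multiple of
\[
\int_{\mathcal U}W(t)f(t)\Omega(t)^k\prod|\ex(P_d\vartheta_a)-\ex(P_d\vartheta_b)|^2\,d\theta\,d\vartheta .
\]
The product is over the pairs $a<b$ in the same factor of $K$. Its leading term in $\vartheta$ is a non-negative, non-zero form of degree $\dim G_d-r$. By the choice of $\varrho$,
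\[
\Omega(t)=B\Bigl(\frac1N\sum N_a\ex(\vartheta_a)\Bigr)^N=B\exp\Bigl(-\frac12\sum N_a\vartheta_a^2+O(|\vartheta|^3)\Bigr).
\]
Now rescale the $(r-1)$-dimensional variable $\vartheta$ by $k^{-1/2}$ and use dominated convergence.
\end{proof}

\subsection{The asymptotic formula}

\begin{theorem}\label{thm:main}
Let $\Bbbk$, $\ell$ and $N$ be arbitrary, and let $\lambda_1\geq\dots\geq\lambda_N\geq0$ have no $\ell$ equal entries. Let $G_d$ and $B$ be as in Definition \ref{def:digits}. Then there is a constant $C_\lambda>0$ such that, as $k\to\infty$,
\[
\dim D^{\lambda+(k^N)}\sim C_\lambda\,k^{-(\dim G_d-1)/2}\,B^k .
\]
\end{theorem}
\begin{proof}
We first treat $\lambda^*$. For the fibred map in \eqref{eq:exact}, $W(t)=\chi(y^{-1})w(t)/\Xi(t)$. On the circle $y$ is central, so $X(\tau)=\chi(y)\Xi(\tau)\neq0$ by Lemma \ref{lem:max}, and
\[
W(t(\ex(\theta)\varrho))=\ex(-|\lambda^*|\theta)\,\chi(1)^2\,w(\tau)/X(\tau).
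\]
By Lemma \ref{lem:laplace} there is a constant $C_*>0$ such that, for all $f$ which are homogeneous of degree $|\lambda^*|$,
\be\label{eq:star}
\phi_{\lambda^*}(f\Omega^k)=\Bigl(C_*\frac{f(\tau)}{X(\tau)}+o(1)\Bigr)A_k .
\ee
The left side is non-negative when $f$ is tilting. The tilting elements $V^a\det^b$ are positive at $\tau$ and occur in every degree. It follows that $X(\tau)>0$, and then that $f(\tau)\geq0$ for every tilting $f$.

Since $\lambda$ and $\lambda^*$ lie in the same cell, there are homogeneous tilting $f_1,f_2$ with $X\leq f_1T(\lambda)$ and $T(\lambda)\leq f_2X$. Hence for every tilting $h$,
\be\label{eq:comp}
\phi_\lambda(h)\leq\phi_{\lambda^*}(f_1h)\qquad\text{and}\qquad\phi_{\lambda^*}(h)\leq\phi_\lambda(f_2h).
\ee
By Proposition \ref{prop:fib} and Lemma \ref{lem:laplace}, there is a constant $C$ such that, for all $f$ which are homogeneous of degree $|\lambda|-|\lambda^*|$,
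\be\label{eq:X}
\phi_\lambda(fX\Omega^k)=(Cf(\tau)+o(1))A_k .
\ee
Take $f=f_2$, and apply the second inequality of \eqref{eq:comp} with $h=X\Omega^k$. By \eqref{eq:star} we get $Cf_2(\tau)\geq C_*$, so $C>0$.

It remains to remove the factor $X$ from \eqref{eq:X}. By Lemma \ref{lem:reg}, some twist of $X$ is a summand of a power of $V$. So $\Omega^m=hX+Y$ for some $m\geq1$, some $h=V^a\det^b$ and some tilting $Y$. Then $0\leq Y(\tau)<B^m$. For $j\geq1$ we have
\[
\Omega^{mj}=H_jX+Y^j,\qquad H_j:=h\sum_{i=0}^{j-1}Y^i\Omega^{m(j-1-i)},
\]
and $H_j(\tau)=(B^{mj}-Y(\tau)^j)/X(\tau)$. Put $f=V^{|\lambda|}$ and fix $j$. By \eqref{eq:X},
\[
\phi_\lambda(fH_jX\Omega^k)=(Cf(\tau)H_j(\tau)+o(1))A_k ,
\]
while by \eqref{eq:comp} and \eqref{eq:star},
\[
0\leq\phi_\lambda(fY^j\Omega^k)\leq(C'Y(\tau)^j+o(1))A_k ,
\]
with $C'$ independent of $j$. Add these two estimates and divide by $A_{k+mj}\sim B^{mj}A_k$. We find that the upper and lower limits of $\phi_\lambda(f\Omega^k)/A_k$ both differ from $Cf(\tau)/X(\tau)$ by $O((Y(\tau)/B^m)^j)$. Letting $j\to\infty$, the limit exists and is positive. The theorem now follows from \eqref{eq:dim}.
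\end{proof}

\section{The Temperley-Lieb algebras, and some examples.}\label{s:ex}

\subsection{A product formula}
When $N=2$, every series can be written down. The following formula is a form of Erdmann's \cite{Er} when $q=1$, and in general it sums the alternating expressions of \cite{Sp}. If $\ell=2$, we give the value zero to the dimensions attached to non-regular partitions.

\begin{proposition}\label{prop:tl}
Let $p>0$ and write $t+1=\sum_{s\geq0}a_sP_s$ with $0\leq a_s<\ell_{s+1}$. Then
\[
L_{(t,0)}(x)=\prod_{s\geq0}\frac{p_{P_{s+1}-a_sP_s}(x)}{p_{P_{s+1}}(x)}.
\]
\end{proposition}
\begin{proof}
Put $[n]=(y^n-y^{-n})/(y-y^{-1})$. For $v=\sum a_sP_s$ let
\[
Q_v(y)=\prod_s\frac{[P_{s+1}-a_sP_s]}{[P_{s+1}]},
\]
a power series of order $v$. If $v=a\ell+b$ with $0\leq b<\ell$, then $Q_v(y)=\frac{[\ell-b]}{[\ell]}Q^\cl_a(y^\ell)$.

Index the Weyl and tilting characters of ${\rm SL}_2$ by their highest weight plus one, and let $d_{wv}$ be the multiplicity of the $w$-th Weyl character in the $v$-th tilting character. By Donkin's tensor product theorem \cite[\S3.4]{Do}, the Weyl factors for $v=a\ell+b$ with $a\geq1$ are the distinct numbers $\tilde a\ell\pm b$, where $\tilde a$ runs over the classical Weyl factors for $a$. For $a=0$ the only factor is $b$. So the series $S_w=\sum_vd_{wv}Q_v$, with $S_0=1$, satisfy
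\[
S_{a\ell+b}(y)=\frac{[\ell-b]}{[\ell]}S_a^\cl(y^\ell)+\frac{[b]}{[\ell]}S^\cl_{a+1}(y^\ell).
\]
The monomials $y^w$ satisfy the same relations. In the classical case, these relations multiply the least order of the differences $S^\cl_w-y^w$ by at least $p$. That order is positive, so the differences vanish. Hence $S_w=y^w$ in all cases.

Now put $y=xc(x^2)$, so that $[n]=x^{1-n}p_n(x^2)$. The dimensions of the Specht modules $S^{(w-1+k,k)}$ have generating function $c(x)^w$ \cite{ILZ}. Inverting the matrix $(d_{wv})$ therefore gives $Q_{t+1}=x^{t+1}L_{(t,0)}(x^2)$, which is the assertion.
\end{proof}

When $p=0$, the same proof with $Q^\cl_a(y)=y^a$ gives \eqref{eq:ilz}.

\subsection{Some examples}
\begin{enumerate}
\item Let $N=2$, $p>0$ and $P_s\leq t+1<P_{s+1}$. Then $r=1$, the digits are $(1,\dots,1,2)$, and $B=4\cos^2(\pi/P_{s+1})$. This is the reciprocal of the first pole of the series in Proposition \ref{prop:tl}.

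\item Let $p=0$. Then $d=1$, the digits form a partition $(i_1,\dots,i_r)$ of $N$ with parts less than $\ell$, and
\[
B=N^N\prod_a\Bigl(\frac{\sin(\pi i_a/\ell)}{i_a\sin(\pi/\ell)}\Bigr)^{i_a},\qquad\dim G_d=\sum_im_i^2 ,
\]
where $m_i$ is the number of parts equal to $i$.

\item Let $N=3$ and $p>0$. Then $\dim D^{\lambda+(k^3)}$ is asymptotic to a positive multiple of one of
\[
\bigl(1+2\cos(2\pi/P_s)\bigr)^{3k}\qquad\text{and}\qquad k^{-1/2}\bigl(27\cos^2(\pi/P_s)\bigr)^k ,
\]
for some $s\geq1$. In characteristic $0$ only $s=1$ occurs, and there is the third possibility $k^{-4}27^k$.

\item Take the symmetric groups in characteristic $2$ and $\lambda=(2,1,0)$. This weight is fully extremal, with digits $(1,2)$ and $(1,1)$, so $B=27/2$. Up to scaling, level $0$ of a tower is $(\ex(\frac\pi4),\ex(-\frac\pi4),\sqrt2\,u)$, and $\Xi=s_{(2,1)}$. By Theorem \ref{thm:exact}, $\dim D^{(k+2,k+1,k)}$ is the coefficient of $u^k$ in
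\[
\frac{2^{k+1}(1+u)^{3k+3}}{1+2u+2u^2}.
\]
The first values are $2$, $16$, $160$, $1792$ and $21152$.
\end{enumerate}

\begin{thebibliography}{BCGM}

\bibitem[AH]{AH} P.N. Achar and W. Hardesty, \emph{Silting complexes of coherent sheaves and the Humphreys conjecture}, Duke Math. J. 173 (2024).

\bibitem[AHR]{AHR} P.N. Achar, W. Hardesty and S. Riche, \emph{Conjectures on tilting modules and antispherical $p$-cells}, arXiv:1812.09960.

\bibitem[An]{An} H.H. Andersen, \emph{Higher Jones algebras and their simple modules}, arXiv:1802.08706.

\bibitem[BN]{BN} J. Beck and H. Nakajima, \emph{Crystal bases and two-sided cells of quantum affine algebras}, Duke Math. J. 123 (2004).

\bibitem[BCGM]{BCGM} M. Bennett, V. Chari, J. Greenstein and N. Manning, \emph{On homomorphisms between global Weyl modules}, arXiv:1008.5213.

\bibitem[Br]{Br} J. Brundan, \emph{Modular branching rules and the Mullineux map for Hecke algebras of type $A$}, Proc. London Math. Soc. 77 (1998).

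\bibitem[BK]{BK} J. Brundan and A. Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov-Lauda algebras}, Invent. Math. 178 (2009).

\bibitem[CFK]{CFK} V. Chari, G. Fourier and T. Khandai, \emph{A categorical approach to Weyl modules}, Transform. Groups 15 (2010).

\bibitem[CL]{CL} V. Chari and S. Loktev, \emph{Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$}, Adv. Math. 207 (2006).

\bibitem[CR]{CR} J. Chuang and R. Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. 167 (2008).

\bibitem[CT]{CT} J. Chuang and K.M. Tan, \emph{Some canonical basis vectors in the basic $U_q(\widehat{\mathfrak{sl}}_n)$-module}, J. Algebra 248 (2002).

\bibitem[CEOT]{CEOT} K. Coulembier, P. Etingof, V. Ostrik and D. Tubbenhauer, \emph{Fractal behavior of tensor powers of the two dimensional space in prime characteristic}, arXiv:2405.16786.

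\bibitem[Do]{Do} S. Donkin, \emph{The $q$-Schur algebra}, London Math. Soc. Lecture Note Ser. 253, Cambridge, 1998.

\bibitem[Er]{Er} K. Erdmann, \emph{Tensor products and dimensions of simple modules for symmetric groups}, Manuscripta Math. 88 (1995).

\bibitem[EK]{EK} A. Evseev and A. Kleshchev, \emph{Blocks of symmetric groups, semicuspidal KLR algebras and zigzag Schur-Weyl duality}, arXiv:1603.03843.

\bibitem[ILZ]{ILZ} K. Iohara, G.I. Lehrer and R.B. Zhang, \emph{Temperley-Lieb at roots of unity, a fusion category and the Jones quotient}, arXiv:1707.01196.

\bibitem[Ja]{Ja} J.C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Ka]{Ka} M. Kashiwara, \emph{On level-zero representations of quantized affine algebras}, Duke Math. J. 112 (2002).

\bibitem[KM]{KM} A. Kleshchev and R. Muth, \emph{Imaginary Schur-Weyl duality}, Mem. Amer. Math. Soc. 245 (2017); arXiv:1312.6104.

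\bibitem[LM]{LM} B. Leclerc and H. Miyachi, \emph{Some closed formulas for canonical bases of Fock spaces}, Represent. Theory 6 (2002).

\bibitem[Lo]{Lo} I. Losev, \emph{Highest weight $\mathfrak{sl}_2$-categorifications I: crystals}, Math. Z. 274 (2013).

\bibitem[LW]{LW} G. Lusztig and G. Williamson, \emph{Billiards and tilting characters for ${\rm SL}_3$}, SIGMA 14 (2018), 015.

\bibitem[Ma]{Ma} O. Mathieu, \emph{On the dimension of some modular irreducible representations of the symmetric group}, Lett. Math. Phys. 38 (1996).

\bibitem[MNSS]{MNSS} R. Muth, T. Nicewicz, L. Speyer and L. Sutton, \emph{A skew Specht perspective of RoCK blocks and cuspidal systems for KLR algebras in affine type $A$}, arXiv:2405.15759.

\bibitem[Os]{Os} V. Ostrik, \emph{Tensor ideals in the category of tilting modules}, Transform. Groups 2 (1997).

\bibitem[OT]{OT} J. O'Sullivan and D. Tubbenhauer, \emph{Growth problems of quantum groups}, arXiv:2511.06737.

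\bibitem[Sp]{Sp} R.A. Spencer, \emph{The modular Temperley-Lieb algebra}, arXiv:2011.01328.

\bibitem[Xi]{Xi} N. Xi, \emph{The based ring of two-sided cells of affine Weyl groups of type $\tilde A_{n-1}$}, Mem. Amer. Math. Soc. 157 (2002).

\end{thebibliography}

\end{document}
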